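\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\End}{\mathcal{E}nd\,}
\newcommand{\wT}{\widetilde{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
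\DeclareMathOperator{\Hilb}{Hilb}

\title[Local curves in Calabi-Yau 4-folds]{The stable pair theory of local curves \\ in Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Calabi-Yau 4-fold which is the total space of a sum of three line bundles on a smooth projective curve. We compute the $K$-theoretic tautological stable pair invariants of $X$, with point descendents, in every genus and degree. The generating series is a finite sum over the regular solutions of a system of Bethe equations, and we show that these solutions are in bijection with plane partitions. Rationality and a functional equation follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Local curves are a basic case of curve counting on 3-folds. Their Gromov-Witten and Donaldson-Thomas theories were solved in \cite{BP, OP}, and the rationality of their descendent series was proved in \cite{PP}. Monavari \cite{M1, M2} later expressed their stable pair invariants by universal series, and Schimpf \cite{S} by Bethe roots.

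The analogous problem on Calabi-Yau 4-folds concerns
$$X=\mathrm{Tot}_C(L_1\oplus L_2\oplus L_3), \qquad L_1\otimes L_2\otimes L_3\cong\omega_C,$$
where $C$ is a smooth connected projective curve of genus $g$. The invariants are defined by the virtual classes of \cite{BJ, OT}, and their $K$-theoretic version with tautological insertion comes from \cite{N, CKM}. For $g=0$ they can be computed order by order with the toric vertex \cite{CK, CKM}, and a closed formula for $\oO_{\PP^1}(-1,-1,0)$ was proposed in \cite{CKM}. For $g>0$ there are gluing and degeneration formulae \cite{CZ, CZZ}. However, the explicit evaluations known to us are limited to small degree or small Euler characteristic, as in \cite{CMT} and \cite[Appendix A]{CT}. In this paper we solve the problem for all $X$ as above.

\subsection{Main result}
The torus $T=\{t_1t_2t_3=1\}$ scales the fibers of $X$. Let $P_n(X,d)$ be the moduli space of stable pairs $(F,s)$ with $[F]=d[C]$ and $\chi(F)=n$. We write $[w]=w^{1/2}-w^{-1/2}$, and extend $[\,\cdot\,]$ multiplicatively to $K$-theory. For $L\in\mathrm{Pic}(C)$ and a symmetric Laurent polynomial $f(x_1,\ldots,x_d)$, set
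\begin{equation}\label{def Z}
Z_d(L,f)=\sum_{n}q^n\,\chi\Big(P_n(X,d),\ \widehat{\oO}^{\vir}\otimes\big[y\otimes(L^{[n]})^{\vee}\big]\otimes f(V_p)\Big).
\end{equation}
Here $L^{[n]}=\RG(F\otimes L)$ is the tautological complex, $V$ is the push-forward of $F$ to $C$, and $V_p$ is its fiber at a point $p\in C$. We use one global orientation, described in Section \ref{sec or}.

The answer is written with the functions
\begin{equation}\label{def B}
B_i(x)=(-1)^{d-1}q\,\frac{[y/x_i]}{[x_i]}\prod_{j\neq i}\prod_{a=1}^3\frac{[t_ax_j/x_i]}{[t_ax_i/x_j]}
=\frac{q}{y^{1/2}}\,\frac{y-x_i}{x_i-1}\prod_{j\neq i}\prod_{a=1}^3\frac{x_i-t_ax_j}{t_ax_i-x_j},
\end{equation}
$$J=\det\Big(-\frac{\partial\log B_i}{\partial\log x_j}\Big),\quad
\Delta=\prod_{i\neq j}[x_i/x_j],\quad
\Theta_a=\prod_{i,j}[t_ax_i/x_j],\quad
Y=\prod_i[y/x_i].$$
Let $K=\CC(t_1^{1/2},t_2^{1/2},y^{1/2})$, put $t_3^{1/2}=(t_1t_2)^{-1/2}$, and let $\mathbf{k}$ be an algebraic closure of $K((q))$. A solution $x\in(\mathbf{k}^*)^d$ of the \emph{Bethe equations} $B_1=\cdots=B_d=1$ is called \emph{regular} if none of the factors in \eqref{def B} vanishes, $\Delta(x)\neq0$ and $J(x)\neq0$.

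\begin{thm}\label{main thm}\emph{(Proposition \ref{prop Hensel}, Section \ref{sec proof})}
Let $d\geqslant1$ and $l_a=\deg L_a$.
\begin{enumerate}
\item Up to permutation, the regular solutions are in bijection with plane partitions $\pi\subset\NN^3$ of size $d$. The solution $x^{\pi}=(x_b)_{b\in\pi}$ lies in $K[[q]]^d$ and satisfies $x_b\equiv t^{-b} \bmod q$.
\item We have
$$Z_d(L,f)=\sum_{|\pi|=d}\Big(f\cdot Y^{\deg L}\cdot\Big(\frac{J}{\Delta}\Big)^{g-1}\prod_{a=1}^3\Theta_a^{\,g-1-l_a}\Big)(x^{\pi}),$$
where $x_b^{1/2}$ is the square root with constant term $t^{-b/2}$.
\end{enumerate}
\end{thm}

\subsection{Applications}
The set of regular solutions is defined algebraically, which gives:
\begin{cor}\emph{(Corollary \ref{cor rat})}
If $\deg L$ is even, $Z_d(L,f)$ is the Laurent expansion of a rational function of $q$. The function $Z_d(\oO_C,1)$ is invariant under $q\mapsto q^{-1}$.
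\end{cor}
We also evaluate the series of local elliptic curves with $l_1=l_2=l_3=0$ in all degrees (Corollary \ref{cor ell}).

\subsection{Method and related work}
Sums over Bethe solutions of this shape are predicted by supersymmetric gauge theory \cite{NS, BZ}. Equations of the type \eqref{def B} occur for quantum toroidal $\mathfrak{gl}_1$ \cite{FJMM}, and as saddle point equations for quasimap vertex functions \cite{AO}. The case of $\Hilb(\CC^3)$ is treated in \cite{CZ}; see also \cite{Pi}.

There are two difficulties. The torus $T$ does not separate boxes on a common diagonal of $\pi$, so the fixed loci are not nested Hilbert schemes as in \cite{M1, S}. Moreover, if one drops the commutation relations to gain a larger torus, the $T$-fixed loci become non-compact when $g>0$.

We first show by degeneration that each $\pi$ contributes a multiple of a ring homomorphism in $f$, and that its contribution is determined by genus zero. On $\PP^1$ we can drop the commutation relations. This step, including its sign, is modelled on the treatment of $\Hilb(\CC^4)$ by Kool-Rennemo \cite{KR}. We evaluate the resulting theory for independent $t_1,t_2,t_3$, using localization and Lagrange inversion as in Marian-Oprea \cite{MO}. Many Bethe solutions become singular as $t_1t_2t_3\to1$. Linear independence of characters lets us take this limit without analysing them.

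\section{Definitions and Bethe roots}

\subsection{Stable pairs on local curves}
Let $\rho\colon X\to C$ be the projection, and let $\wT=(\CC^*)^3\supset T$ scale the fibers. Put $N=\bigoplus L_at_a$ and $\kappa=t_1t_2t_3$. By push-forward along $\rho$, a stable pair is equivalent to a rank $d$ vector bundle $V$ on $C$ with $\chi(V)=n$, together with
\begin{equation}\label{data}
\phi_a\colon V\to V\otimes L_a\quad(a=1,2,3),\qquad s\in H^0(V),
\end{equation}
such that the $\phi_a$ commute and $s$ generates $V$ under the $\phi_a$ at the generic point. Define
\begin{equation}\label{def H}
H=\RG\big(C,\ \End V\to V\oplus(\End V\otimes N)\big),
\end{equation}
where the two terms are in degrees $-1$ and $0$. By Riemann-Roch, $\rk H=n$. Superscripts $T$ and $\mov$ denote fixed and moving parts.

\subsection{Orientations}\label{sec or}
For $I=(\oO_X\to F)$, the virtual tangent complex is $T^{\vir}=\RHom(I,I)_0[1]$. Serre duality gives $T^{\vir}\cong(T^{\vir})^{\vee}[-2]\otimes\kappa$. The triangles
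$$\RG(F)\to\RHom(I,F)\to\RHom(F,F)[1],\qquad \RHom(I,F)\to T^{\vir}\to\RHom(F,\oO_X)[2]$$
present $\RHom(F,F)[1]$ as the reduction of $T^{\vir}$ by the isotropic complex $\RG(F)$ (see \cite{CMT, Pa}). The Koszul resolution of $F$ along the fibers of $\rho$ gives
$$\RHom(F,F)=\RG(C,\End V\otimes\wedge^{\bullet}N).$$
The Serre pairing here is the product followed by the trace to $\wedge^3N=\omega_C\kappa$, so the filtration by exterior degree is self-dual.

Thus $T^{\vir}$ has a self-dual filtration whose graded pieces come in dual pairs, and the three terms of $H$ select one piece from each pair. The induced trivialization $\det T^{\vir}\cong\det H\otimes\det H^{\vee}\cong\oO$, normalized as in \cite{OT}, is an orientation $o_H$. This construction commutes with base change and direct sums, and so applies separately to fixed and moving parts. We use it through the following property. If a torus preserves the pairing and filtration of such a complex $E$, and the selected half $H$ has no zero weights, then
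\begin{equation}\label{sqrt e}
\sqrt{e}(E)=e(H)\quad\text{for the orientation } o_H.
\end{equation}

\subsection{Tautological invariants}
The Euler characteristic in \eqref{def Z} is defined by localization to the proper scheme $P_n(X,d)^T$. By the localization and Riemann-Roch theorems of \cite[\S6, \S7]{OT},
\begin{equation}\label{loc Z}
Z_d(L,f)=\sum_nq^n\int_{[P_n(X,d)^T]^{\vir}}\widehat{A}(H^T)\,\ch\left(\frac{[y\otimes(L^{[n]})^{\vee}]\cdot f(V_p)}{[H^{\mov}]}\right).
\end{equation}
Here the fixed locus has the orientation $o_{H^T}$, and $\widehat{A}$ is the multiplicative class of $u/[e^u]$.

Since $\ch L^{[n]}=\ch\oO^{[n]}+\deg L\cdot\ch V_p$ in cohomology, we have $Z_d(L,f)=Z_d(\oO_C,Y^{\deg L}f)$. From now on we take $L=\oO_C$, write $Z_d(f)$, and allow $f$ to lie in the larger of the two rings
$$R=\CC[x_1^{\pm1},\ldots,x_d^{\pm1}]^{S_d}\ \subset\ R'=(R\otimes K)[Y^{\pm1}].$$

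\subsection{The Bethe root of a plane partition}
A plane partition is a finite subset $\pi\subset\NN^3$ which is downward closed for the product order. Let $e_1,e_2,e_3$ be the unit vectors and $\one=(1,1,1)$. Two boxes have the same $T$-weight exactly when they lie on the same \emph{diagonal} $b+\ZZ\one$. Each diagonal meets $\pi$ in an initial segment, so the multiset $\{t^{-b}\}_{b\in\pi}$ determines $\pi$. For $b\in\NN^3$, set
$$k(b)=\#\{c\in\pi: c\geqslant b\},\qquad h(b)=k(b)-k(b+\one).$$

\begin{prop}\label{prop Hensel}
For every $\pi$ there is a regular solution $x^{\pi}$ of the form $x_b=t^{-b}(1+q^{h(b)}v_b)$, with $v_b\in K[[q]]^{*}$.
\end{prop}
\begin{proof}
The number $h(b)$ counts the diagonals meeting $\{c\in\pi:c\geqslant b\}$. It is positive on $\pi$, and we claim that $h(b)>h(b')$ whenever $b<b'$ in $\pi$. Choose $a$ with $b'_a>b_a$, choose $a'\neq a$, and let $c$ be the last box of $\pi$ on the ray $b+\NN e_{a'}$. Then $c+j\one\notin\pi$ for $j>0$, and $c+j\one\not\geqslant b'$ for $j\leqslant0$. So the diagonal of $c$ is counted by $h(b)$ and not by $h(b')$.

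Put $x_b=t^{-b}(1+u_b)$. Let $\mathrm{In}(b)$ and $\mathrm{Out}(b)$ be the sets of boxes of $\pi$ of the form $b-e_a+j\one$ and $b+e_a+j\one$ respectively. Let $\delta_b=1$ if $b\in\ZZ\one$, and $\delta_b=0$ otherwise. Then
$$B_b=q\,U_b(u)\,\frac{\prod_{c\in\mathrm{Out}(b)}(u_b-u_c)}{u_b^{\delta_b}\prod_{c\in\mathrm{In}(b)}(u_b-u_c)},\qquad U_b\in K[[u]]^{*}.$$
Every $c$ appearing here is comparable with $b$. After substituting $u_b=q^{h(b)}v_b$, the leading term of $u_b-u_c$ is therefore $\pm u_{\max(b,c)}$.

Let $m$ be the smallest coordinate of $b$, attained $r$ times. The numbers of boxes below $b$ in $\mathrm{In}(b)$ and in $\mathrm{Out}(b)$ are
$$\sum_a(\min(b-e_a)+1)=3m+3-r,\qquad\sum_a\min(b+e_a)=3m+\delta_{r,1}.$$
Also $\delta_b=\delta_{r,3}$, and $3-r-\delta_{r,1}+\delta_{r,3}=1$ for $r=1,2,3$. So the leading term of $q/B_b$ is a nonzero constant times
$$u_b\prod_{j\geqslant0}\prod_{a}\frac{u_{b+\one-e_a+j\one}}{u_{b+e_a+j\one}}=:\prod_{c\in\pi}u_c^{M_{bc}},$$
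where boxes outside $\pi$ are omitted. The matrix $(M_{bc})$ is unitriangular. By telescoping in $j$ and inclusion-exclusion, this monomial has $q$-order
$$k(b)-\sum_ak(b+e_a)+\sum_ak(b+\one-e_a)-k(b+\one)=1.$$
The Bethe equations thus take the form $\prod_cv_c^{M_{bc}}=\beta_b+q\gamma_b$, with $\beta_b\in K^*$ and $\gamma_b\in K[v^{\pm1}][[q]]$. Modulo $q$ they have a unique solution in $(K^*)^d$, and the Jacobian there is invertible. Hensel's lemma lifts it to a solution with $J\neq0$. Comparable boxes have different values of $h$, so $\Delta$ and all factors of \eqref{def B} are nonzero.
\end{proof}

\section{Reduction to genus zero}

\subsection{Fixed loci}
By \cite[Lemma 4.1]{BF}, the scheme $\Hilb^d(\CC^3)^T$ is reduced and consists of the monomial ideals $I_{\pi}$. With Serre duality, this gives
\begin{equation}\label{acyclic}
\RHom_{\CC^3}(I_{\pi},I_{\pi})_0^T=0.
\end{equation}
Hence, in a connected family of $T$-fixed pairs, the ideal on the fibers of $\rho$ is a constant $I_{\pi}$ wherever $s$ generates $V$. The map $\rho_*\oO_X\to V$ then factors through a fiberwise injection of
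$$V^{\pi}=\bigoplus_{b\in\pi}L_1^{-b_1}L_2^{-b_2}L_3^{-b_3}\,t^{-b}.$$

Let $M_k=M_k^{\pi}(C)$ parametrize inclusions $V^{\pi}\subset V$ of $T$-graded bundles, of colength $k$, such that the $\phi_a$ extend to $V$. It is closed in the Quot scheme of length $k$ quotients of $(V^{\pi})^{\vee}$. The $T$-fixed locus is the disjoint union of the $M^{\pi}_k$. We fix $\pi$, and write $Z_{\pi}(l;f)$ for its contribution to \eqref{loc Z}. By deformation invariance it depends on the geometry only through $l=(l_1,l_2,l_3)$; note that $l_1+l_2+l_3=2g-2$.

Let $E=(T^{\vir})^T$, and let $H_{\pi}$ be the value of $H$ at $V=V^{\pi}$. Call a point of $M_k$ \emph{graded} if $V$ is the sum of its $\wT$-weight spaces. A general one-parameter subgroup of $\wT$ specializes any point to a graded point, without moving the cycle $[V/V^{\pi}]$.

At a graded point, $\wT$ preserves the pairing on $E\kappa^{-1/2}$, and the weights of $H^T\kappa^{-1/2}$ are odd powers of $\kappa^{1/2}$. So \eqref{sqrt e} applies. For $k=0$ we have $E=0$ by \eqref{acyclic}, so $\epsilon=e(H_{\pi}^T\kappa^{-1/2})$ is a sign. We now give $M_k$ the \emph{normalized orientation} $\epsilon\,o_{H^T}$. It is the unique orientation such that
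\begin{equation}\label{norm or}
\sqrt{e}(E\kappa^{-1/2})=e\big((H-H_{\pi})^T\kappa^{-1/2}\big)\quad\text{at every graded point.}
\end{equation}
Then $Z_{\pi}(l;f)=Z^0_{\pi}(l)\,A(l;f)$, where
\begin{align}
Z^0_{\pi}(l)&=\epsilon\,q^{\chi(V^{\pi})}\,\frac{[y\otimes\RG(V^{\pi})^{\vee}]}{[H_{\pi}^{\mov}]},\notag\\
A(l;f)&=\sum_{k\geqslant0}q^k\int_{[M_k]^{\vir}}\widehat{A}\big((H-H_{\pi})^T\big)\ch\left(\frac{[y\otimes\RG(V/V^{\pi})^{\vee}]\cdot f(V_p)}{[(H-H_{\pi})^{\mov}]}\right).\label{def A}
\end{align}
The constant term of $A(l;f)$ is $f((t^{-b})_{b\in\pi})$. By Riemann-Roch, the $\wT$-characters $\RG(V^{\pi})$ and $H_{\pi}$ are linear in $l$. Hence
\begin{equation}\label{Z0 mult}
Z^0_{\pi}(l+l')=Z^0_{\pi}(l)\,Z^0_{\pi}(l').
\end{equation}

\subsection{Degeneration}
A \emph{pointed triple} $\mathsf{C}_i$ is a smooth connected projective curve $C_i$, a point $p_i\in C_i$, and three line bundles whose product is identified with $\omega_{C_i}(p_i)$. Let $l(\mathsf{C}_i)\in\ZZ^3$ be their degrees.

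\begin{lem}\label{lem glue}
There are series $A(\mathsf{C}_i;f)\in K[[q]]$, linear in $f\in R'$ and with $A(\mathsf{C}_i;1)\equiv1 \bmod q$, such that
$$A\big(l(\mathsf{C}_1)+l(\mathsf{C}_2);f_1f_2\big)=A(\mathsf{C}_1;f_1)\,A(\mathsf{C}_2;f_2).$$
\end{lem}
\begin{proof}
Glue $p_1$ to $p_2$, and choose a one-parameter smoothing $\mathcal{C}\to S$ with smooth total space. After an \'etale base change, $L_1$ and $L_2$ extend to $\mathcal{C}$. Put $L_3=\omega_{\mathcal{C}/S}\otimes L_1^{-1}\otimes L_2^{-1}$, and insert $f_i$ along a section meeting $C_i\setminus p_i$.

\emph{Moduli.} Li-Wu \cite{LW} construct a Deligne-Mumford stack, proper over $S$, of stable length $k$ quotients of $(V^{\pi})^{\vee}$ on expansions of the fibers. The quotients are supported away from the nodes. Let $\mathcal{M}_k$ be the closed substack given by the conditions defining $M_k$. It maps to the smooth stack $\mathfrak{E}$ of weighted expansions. The central fiber of $\mathfrak{E}$ is a sum of smooth divisors indexed by $k_1+k_2=k$, each a product of two stacks of expansions. Their preimages in $\mathcal{M}_k$ are the products $M_{k_1}(\mathsf{C}_1)\times M_{k_2}(\mathsf{C}_2)$ of relative moduli stacks.

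\emph{Virtual classes.} On $\mathcal{M}_k$, let $E$ be the push-forward of $(\mathbf{R}\rho_*\mathbf{R}\mathcal{H}om(I,I)_0[1])^T$ from the universal curve. By \eqref{acyclic}, the latter complex is acyclic outside the support of $V/V^{\pi}$. Thus $E$, its pairing, and the map defined by the Atiyah class depend only on an \'etale neighbourhood of that support.

Near the support, choose an \'etale coordinate $z$ separating its points, and trivializations of the $L_a$ with product $dz$. This identifies $\mathcal{M}_k\to\mathfrak{E}$ \'etale locally with the projection $M_k(\PP^1)\times\mathfrak{E}\to\mathfrak{E}$, compatibly with these data. So $E^{\vee}$ is a relative symmetric obstruction theory with isotropic cone, since both conditions are local.

Section \ref{sec or} applies to families of nodal curves, using the relative dualizing sheaf. It gives an orientation satisfying \eqref{norm or}. The stack $\mathcal{M}_k$ is projective over the Li-Wu Hilbert stack, which is a quotient of a quasi-projective scheme by a torus \cite{GHH}. So Park's square root virtual pull-back from $\mathfrak{E}$ defines $[\mathcal{M}_k]^{\vir}$. This pull-back commutes with Gysin maps and is compatible with products \cite[\S1, \S2]{Pa}.

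\emph{Splitting.} Taking $k_2=0$ or $k_1=0$ gives each $M_{k}(\mathsf{C}_i)$ an orientation satisfying \eqref{norm or}. It is the only such orientation, so it does not depend on the other curve. Define $A(\mathsf{C}_i;f)$ by \eqref{def A}.

On $M_{k_1}(\mathsf{C}_1)\times M_{k_2}(\mathsf{C}_2)$, the complex $E$ is the orthogonal sum of the complexes of the factors. The classes $\RG(V/V^{\pi})$ and $H-H_{\pi}$ are also additive, because for any bundle $W$
$$\RHom(V,V\otimes W)-\RHom(V^{\pi},V^{\pi}\otimes W)=\RHom(V/V^{\pi},V\otimes W)+\RHom(V^{\pi},V/V^{\pi}\otimes W).$$
So the product orientation satisfies \eqref{norm or}, and must equal the one restricted from $\mathcal{M}_k$. The integrand of \eqref{def A} factors for the same reason. Comparing a general fiber with the central fiber proves the lemma.
\end{proof}

\begin{prop}\label{prop mult}
There is a $K$-algebra homomorphism $\chi_{\pi}\colon R'\to K[[q]]$, independent of $l$ and congruent modulo $q$ to evaluation at $(t^{-b})_{b\in\pi}$, such that
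\begin{align}
Z_{\pi}(l;f)&=\chi_{\pi}(f)\,Z_{\pi}(l;1),\label{character}\\
Z_{\pi}(l+(2,0,0);1)&=Z_{\pi}(l;1)\big/Z_{\pi}((-2,0,0);1).\label{genus step}
\end{align}
\end{prop}
\begin{proof}
Choose pointed triples $\mathsf{C}_-$, $\mathsf{C}_+$, $\mathsf{C}$ of degrees $(-1,0,0)$, $(1,0,0)$, $l+(1,0,0)$. Their genera are $0$, $1$, $g$. Put $\chi_{\pi}(f)=A(\mathsf{C}_-;f)/A(\mathsf{C}_-;1)$. Gluing $\mathsf{C}$ to $\mathsf{C}_-$ gives \eqref{character}. Gluing two copies of $\mathsf{C}_-$ shows that $\chi_{\pi}$ is multiplicative. Lemma \ref{lem glue} also gives
$$A(l+(2,0,0);1)\,A((-2,0,0);1)=A(\mathsf{C};1)\,A(\mathsf{C}_+;1)\,A(\mathsf{C}_-;1)^2=A(l;1)\,A(0;1).$$
By \eqref{Z0 mult}, it remains to show that $A(0;1)=1$.

Take $C$ elliptic and all $L_a$ trivial. For $k>0$, translations act on $M_k$ with finite stabilizers. The oriented complex $E$, its isotropic cone and the integrand all descend to $[M_k/C]$. So the zero-cycle we integrate is a flat pull-back along a map of relative dimension one, and it vanishes.
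\end{proof}

\section{Non-commutative pairs on $\PP^1$}

In this section $C=\PP^1$, $p=0$ and $f\in R$.

\subsection{Comparison with stable pairs}
Let $Q_n$ be the moduli space of generically generated data \eqref{data} in which the $\phi_a$ need not commute. It is a space of twisted quasimaps to the non-commutative Hilbert scheme, and has a perfect obstruction theory with virtual tangent complex $H$ (see \cite{CFKM}).

The locus $Q_n^T$ is proper. Indeed, the trace of a nonempty word in the $\phi_a$ either has nonzero $T$-weight, or lies in $H^0(\omega_{\PP^1}^j)=0$ for some $j>0$. So all these traces vanish at a point of $Q_n^T$, and hence all words of length $d$ act as zero. On the locus where this holds, $V^{\vee}$ is a subsheaf of a fixed bundle, with one summand for each word of length less than $d$. That locus is closed in a Quot scheme.

By $\wT$-localization \cite{GP}, define
$$Z^{\nc}(f)=\sum_nq^n\int_{[Q_n]^{\vir}}\widehat{A}(H)\,\ch\big([y\otimes\RG(V)^{\vee}]\cdot f(V_p)\big).$$
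Its coefficients are rational functions of the independent variables $t_a^{1/2}$ and $y^{1/2}$. As $Q_n^T$ is proper, they have no pole along $\kappa^{1/2}=1$.

Let $\widehat{T}$ be the four-dimensional torus of the toric variety $X$, and let $G\supset T$ be the subtorus preserving the volume form. We again write $\kappa$ for the character with kernel $G$. The next lemma is a case of a result of \cite{CK}; we include a proof.

\begin{lem}\label{lem isolated}
The scheme $P_n(X,d)^G$ is finite and reduced.
\end{lem}
\begin{proof}
The quotient $V/V^{\pi}$ is supported at $0$ and $\infty$, so we work in a chart with base coordinate $z$ and fiber coordinates $z_1,z_2,z_3$. Write $\mathbf{z}^b=z_1^{b_1}z_2^{b_2}z_3^{b_3}$. Then $V^{\pi}\subset V\subset W=V^{\pi}[z^{-1}]$. The invariant monomial $\varpi=zz_1z_2z_3$ acts on each $G$-weight space of $W$ as a single Jordan block. Hence $V$ is spanned by monomials, which proves finiteness.

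The fixed tangent space $\Hom(V/V^{\pi},W/V)^G$ is spanned by homogeneous maps $\psi$ of degree $\varpi^{-j}$. These are zero if $j\leqslant0$. Suppose $j>0$, and choose $\mathbf{z}^bz^k\in V$ with nonzero image and with $b_1$ minimal. Then $b\geqslant j\one$. Let $k'$ be minimal with $\mathbf{z}^{b-e_1}z^{k'}\in V$. This element is killed by $\psi$, hence so is $\mathbf{z}^bz^{k'}$. It follows that $k'>k$ and $\mathbf{z}^{b-j\one}z^{k'-j}\in V$. Multiplying by $\mathbf{z}^{j\one-e_1}$ contradicts the minimality of $k'$.
\end{proof}

\begin{prop}\label{prop compare}
We have $Z^{\nc}(f)|_{\kappa^{1/2}=1}=Z_d(f)$.
\end{prop}
\begin{proof}
Both $T$-fixed loci are proper, so both sides are specializations of $G$-equivariant invariants. The integrands in the two $G$-localization formulae agree. It therefore suffices to show that $[P_n(X,d)^G]^{\vir}$ pushes forward to $[Q_n^G]^{\vir}$.

Consider a point of $P_n(X,d)^G$, and write $H^G=\sum c_j\kappa^j$ there. Its virtual class is zero unless $\rk H^G=0$. In that case $(T^{\vir})^G$ is acyclic by Lemma \ref{lem isolated}, so $c_j=-c_{1-j}$. By \eqref{sqrt e}, the multiplicity of the point is
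\begin{equation}\label{sign P}
e(H^G\kappa^{-1/2})=(-1)^{\sum_{j\geqslant1}c_j}.
\end{equation}

On $Q_n$, the map
$$(\alpha_a)\mapsto\sum_{a\in\ZZ/3}\tr\big(\alpha_a[\phi_{a+1},\phi_{a+2}]\big)\in H^1(\omega_{\PP^1}),\qquad\alpha_a\in H^1(\End V\otimes L_a),$$
defines a $G$-invariant cosection of the obstruction sheaf, by the Jacobi identity. By Serre duality its zero scheme is $P_n(X,d)$. Cosection localization \cite{KL} writes $[Q_n^G]^{\vir}$ as a cycle supported on the finite set $P_n(X,d)^G$. Again only points with $\rk H^G=0$ contribute, and we compute their multiplicities in a chart.

Allow $\phi_a$ and $s$ to have poles of a fixed large order at $p$. This gives a smooth space $\mathcal{U}$ near the given point, in which $Q_n$ is cut out by the section $\sigma$ of the bundle $\mathcal{E}$ of polar parts. Locally on $\mathcal{U}$, trivialize all bundles to high order at $p$, and split $\phi_a=\phi_a^-+\phi_a^+$ into polar and regular parts. Put $w(\alpha,\beta,\gamma)=\Res_p\tr(\alpha[\beta,\gamma])$. The residue theorem gives
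$$0=w(\phi_1,\phi_2,\phi_3)=w(\phi_1^-,\phi_2,\phi_3)+w(\phi_1^+,\phi_2^-,\phi_3)+w(\phi_1^+,\phi_2^+,\phi_3^-).$$
The right side has the form $\langle\sigma,\tau\rangle$, for a section $\tau$ of $\mathcal{E}^{\vee}$ which extends the cosection.

On $\mathcal{U}^G$ we obtain an isotropic section $(\sigma,\tau)$ of $\mathcal{E}^G\oplus(\mathcal{E}^G)^{\vee}$. Its zero scheme is a reduced point, by Lemma \ref{lem isolated}. The cosection localized class is the localized square root Euler class of this section \cite[\S3.2]{OT}, so it is unchanged when we rescale $(\sigma,\tau)$ to its linear part.

In the linear model, the zero locus of $\sigma$ is $H^0(H^G)$ and the obstruction space is $H^1(H^G)$. The cosection is a linear map $H^0(H^G)\to H^1(H^G)^{\vee}\otimes\kappa$. It is injective by reducedness, hence bijective. The multiplicity is thus $(-1)^{\dim H^0(H^G)}$ by \cite[Example 2.4]{KL}. If $H^0(H^G)=\sum h_j\kappa^j$, this bijection gives $c_j=h_j-h_{1-j}$. So the multiplicity equals \eqref{sign P}.
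\end{proof}

\subsection{A residue formula}
Keep $t_1,t_2,t_3$ independent. Let $U\subset(\CC^*)^d$ be the open set where no factor of \eqref{def B} vanishes; points with $x_i=x_j$ are allowed. Put
$$\mu=\Delta\prod_a\Theta_a^{-1-l_a}.$$

\begin{prop}\label{prop residue}
Over the field $\CC(t_a^{1/2},y^{1/2},q)$, the Bethe equations define a finite subscheme of $U$. The series $Z^{\nc}(f)$ is the Laurent expansion of the rational function
\begin{equation}\label{residue formula}
\frac{1}{d!}\sum_{x\in U,\ B(x)=1}\Res_x\frac{f\mu\ d\log x_1\wedge\cdots\wedge d\log x_d}{(1-B_1)\cdots(1-B_d)},
\end{equation}
where $\Res_x$ is the Grothendieck residue.
\end{prop}
\begin{proof}
We give $t_a^{1/2}$ and $y^{1/2}$ very general complex values.

\emph{Step 1: trees.} A $\wT$-fixed point is graded, $V=\bigoplus_{b\in\NN^3}V_b\,t^{-b}$, with $s\in H^0(V_0)$ and arrows $V_b\to V_{b+e_a}\otimes L_a$. Fix the ranks $d_b$, and a map $i\mapsto b(i)$ on $\{1,\ldots,d\}$ with fibers of size $d_b$.

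Let an auxiliary torus scale each arrow by its own weight $\xi_{a,b}$. Let $Z(\xi)$ be the equivariant lift of the contribution of these ranks. By properness, its coefficients are holomorphic at $\xi=1$. We deform $B_i$, $\mu$ and $J$ accordingly: in each factor $[t_ax_i/x_j]$ with $b(i)=b(j)+e_a$, replace $t_a$ by $t_a\xi_{a,b(j)}$.

Distinct lattice paths from $0$ have distinct $\xi$-weights. So at a fixed point $V=\bigoplus_i\oO(m_i)$, where the summands are indexed by a \emph{tree}, that is, a set of $d$ paths closed under taking initial segments. Let $k_i\geqslant0$ be the number of zeros of the map into the $i$-th summand. The fixed component is $\prod\PP^{k_i}$, and it is unobstructed.

Let $\zeta_i$ be the hyperplane classes. The Chern root $x_i$ is its torus weight times $\exp(\sum\zeta_j)$, where $j$ runs over the ancestors of $i$, including $i$. By \eqref{def H}, the component contributes
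$$\Res_{\zeta=0}\ f\mu\prod_iB_i^{m_i+1}\,d\zeta_1\cdots d\zeta_d.$$
The pole along $\zeta_j=0$ has order at most $k_j+1$.

Increasing $k_j$ by one multiplies the integrand by the product $C_j$ of the $B_i$ over the subtree rooted at $j$. Factors involving two vertices of this subtree cancel, so $C_j$ is a positive power of $q$ times a unit, divided by $\zeta_j$. By Lagrange inversion \cite{Go}, the sum over all $k_j\geqslant0$ is the value of $f\mu/\det(-\partial\log C/\partial\zeta)$ at the unique solution of $C_j=1$ with $\zeta=O(q)$. Both changes of variables are unitriangular. Hence
\begin{equation}\label{tree sum}
Z(\xi)=\sum_{\text{trees}}\frac{f\mu}{J}\big(x^{\text{tree}}\big),
\end{equation}
where $x^{\text{tree}}$ is the solution of $B=1$ attached to the tree.

\emph{Step 2: the limit $\xi\to1$.} Write $x_i=t^{-b(i)}e^{u_i}$, with $u$ in a small ball. Let $D_i$ be the product of the factors in the denominator of $B_i$ which vanish at $(u,\xi)=(0,1)$. Write $B_i=qN_i/D_i$ and $F_i=D_i-qN_i$.

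By induction on $|b(i)|$, the $D_i$ at $\xi=1$ have no common zero other than $u=0$. Put $m=\max(0,l_1,l_2,l_3)$ and
$$\Omega=f\mu\prod_iD_i\,B_i^{-m|b(i)|}.$$
A factor $[t_a\xi x_i/x_j]$ with $b(i)=b(j)+e_a$ occurs in $\Omega$ with exponent $m-l_a\geqslant0$. So, up to a power of $q$, the function $\Omega/\Delta$ is holomorphic. Let $\Sigma(q,\xi)$ be the sum of the residues of $\Omega\,du/(F_1\cdots F_d)$ in the ball. By the continuity of residues \cite[Chapter 5]{GH}, $\Sigma$ is holomorphic near $(0,1)$, up to the same power of $q$.

Take $\xi$ general and then $q$ small. The zeros of $F$ lie near zeros of $D$. A zero of $D$ assigns a path to each $i$, and these paths are closed under taking initial segments. If the paths are distinct, the zero is simple. It then contributes a term of \eqref{tree sum}, and each tree arises $\prod d_b!$ times.

Otherwise, choose $i\neq j$ carrying the same path, of minimal length. Let the first product in \eqref{def B} run over all indices; this does not change it. Then $F_i=\Phi(u_i;u)$ and $F_j=\Phi(u_j;u)$ for a single function $\Phi$. By minimality, $\Phi$ has a simple zero in its first argument at our point when $q=0$. So $F_i-F_j$ is locally a unit times $u_i-u_j$. This divides $\Delta$, so $\Omega$ lies in the ideal of the $F$'s and the nearby residues vanish.

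We conclude that $Z(\xi)=\Sigma(q,\xi)/\prod d_b!$ as Laurent series in $q$, and we may set $\xi=1$.

Each $N_i$ is a unit times a product of factors of $D_j$'s with $|b(j)|=|b(i)|+1$. Descending induction on $|b(i)|$ shows that no $D_i$ or $N_i$ vanishes at a zero of $F$ when $q\neq0$. So the zeros of $F$ are exactly the Bethe solutions in $U$ lying in the ball. The $B_i$ equal $1$ modulo the ideal, so the residues are those in \eqref{residue formula}.

\emph{Step 3: there are no other solutions.} Take a sequence of solutions in $U$ with $q\to0$. We may assume that all $x_i$ and all $x_i/x_j$ converge in $\PP^1$. Call $i$ \emph{reachable} if $x_i\to1$, or if $t_ax_i/x_j\to1$ for some $a$ and some reachable $j$.

Suppose that some indices are not reachable, and multiply their $B_i$. The factors involving two such indices cancel, and the remaining ratios in \eqref{def B} stay bounded. So the product tends to $0$, although it equals $1$. Hence every $x_i$ tends to some $t^{-b(i)}$ with $|b(i)|<d$.

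For small $q\neq0$, all solutions therefore lie in the finitely many balls of Step 2. There are $d!/\prod d_b!$ maps $i\mapsto b(i)$ with given ranks, so $Z^{\nc}(f)$ equals \eqref{residue formula} at these parameter values. These values are Zariski dense. So the generic fiber of the solution scheme is finite, and its sum of residues is a rational function with expansion $Z^{\nc}(f)$.
\end{proof}

\section{Proof of the main theorem and applications}

\subsection{Proof of Theorem \ref{main thm}}\label{sec proof}
First let $g=0$. Put $\eta=\kappa^{1/2}-1$, and embed $\CC(t_a^{1/2},y^{1/2},q)$ in the field of Puiseux series in $\eta$ over $\mathbf{k}$. Let $\mathfrak{o}$ be its valuation ring.

For $f\in R$, write the rational function $Z^{\nc}(f)$ as a quotient of elements of $K[\eta,q]$, not both divisible by $\eta$. Its $q$-coefficients are regular at $\eta=0$, so the denominator is not divisible by $\eta$. Thus $Z^{\nc}(f)\in\mathfrak{o}$. By Propositions \ref{prop compare} and \ref{prop mult}, its residue class is
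\begin{equation}\label{sum of characters}
Z_d(f)=\sum_{|\pi|=d}Z_{\pi}(l;1)\,\chi_{\pi}(f).
\end{equation}
We extend $Z^{\nc}$ linearly to $R\otimes\mathfrak{o}$, and $Z_d$ to $R\otimes\mathbf{k}$.

Let $x$ be any regular solution at $\eta=0$. Since $J(x)\neq0$, exactly one solution $\tilde{x}\in(\mathfrak{o}^*)^d$ reduces to $x$. Let $z$ be a solution over the Puiseux field which is not a permutation of $\tilde{x}$. There is an element of $R\otimes\mathfrak{o}$ which vanishes at $z$ and is a unit at $\tilde{x}$:
\begin{itemize}
\item If $r(z)\notin\mathfrak{o}$ for some $r\in R$, take $1-r/r(z)$.
\item Otherwise $z\in(\mathfrak{o}^*)^d$, and its reduction is not a permutation of $x$. Take $r-r(z)$, where $r\in R$ separates this reduction from $x$.
\end{itemize}
There are finitely many $z$, by Proposition \ref{prop residue}. Let $\psi$ be a high power of the product of these elements. Inserting $\psi$ in \eqref{residue formula} kills every residue except those at the $d!$ permutations of $\tilde{x}$. So $Z^{\nc}(\psi f)=(\psi f\mu/J)(\tilde{x})$. Reducing modulo the maximal ideal and using \eqref{sum of characters}, we get
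$$\sum_{|\pi|=d}Z_{\pi}(l;1)\,\chi_{\pi}(\bar{\psi})\,\chi_{\pi}(f)=\bar{\psi}(x)\,\frac{\mu(x)}{J(x)}\,f(x)\qquad\text{for all } f\in R.$$

The coefficient of $f(x)$ is nonzero. The $\chi_{\pi}$ are distinct on $R$, since they are distinct modulo $q$. By linear independence of characters, evaluation at $x$ equals $\chi_{\pi}$ for exactly one $\pi$, and
\begin{equation}\label{genus zero value}
Z_{\pi}(l;1)=\frac{\mu(x)}{J(x)}.
\end{equation}
For the solution $x^{\pi}$ of Proposition \ref{prop Hensel}, reduction modulo $q$ shows that the character is $\chi_{\pi}$ itself. Hence every regular solution is a permutation of some $x^{\pi}$. This proves (1).

The identity $\chi_{\pi}(f)=f(x^{\pi})$ extends to $R'$, because $Y^2\in R\otimes K$ and both sides have the same nonzero constant term for $f=Y$. So \eqref{character} and \eqref{genus zero value} prove (2) for $g=0$, separately for each $\pi$.

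By \eqref{genus step} and \eqref{genus zero value}, replacing $(g,l_1)$ by $(g+1,l_1+2)$ multiplies $Z_{\pi}(l;1)$ by
$$\Big(\frac{J}{\Delta}\,\Theta_1^{-1}\Theta_2\Theta_3\Big)(x^{\pi}).$$
The summand in (2) changes by the same factor. Induction on $g$ completes the proof. \qed

\subsection{Rationality}
\begin{cor}\label{cor rat}
If $\deg L$ is even, then $Z_d(L,f)\in K(q)$. Moreover,
$$Z_d(\oO_C,f)\big|_{q\mapsto q^{-1}}=Z_d\big(\oO_C,f(y/x_1,\ldots,y/x_d)\big).$$
\end{cor}
\begin{proof}
The regular solutions are the geometric points of a finite scheme over $K(q)$. When $\deg L$ is even, the summand in Theorem \ref{main thm} is a symmetric rational function over $K(q)$. So the sum is Galois invariant.

By \eqref{def B}, the substitution $(q,x_i)\mapsto(q^{-1},y/x_i)$ inverts each $B_i$. It preserves $J$, $\Delta$ and the $\Theta_a$, which gives the second claim.
\end{proof}

\begin{rmk}
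For $d=1$, the solution is $x=(1+qy^{1/2})/(1+qy^{-1/2})$, and
$$Z_1(\oO_C,1)=\left(\frac{(1+qy^{1/2})(1+qy^{-1/2})}{q\,[y]}\right)^{g-1}\prod_{a=1}^3[t_a]^{g-1-l_a}.$$
For $\oO_{\PP^1}(-1,-1,0)$ this agrees, after $q\mapsto-q$, with the degree one term of the formula in \cite{CKM}. The factor $Y=[y/x]$ is not rational in $q$, so the parity condition in Corollary \ref{cor rat} is needed.
\end{rmk}

\subsection{Local elliptic curves}
\begin{cor}\label{cor ell}
If $g=1$ and $L,L_1,L_2,L_3$ have degree zero, then
$$1+\sum_{d\geqslant1}Z_d(L,1)\,Q^d=\prod_{k\geqslant1}(1-Q^k)^{-k}.$$
In particular, all invariants with $n\neq0$ vanish.
\end{cor}
\begin{proof}
Every summand in Theorem \ref{main thm} equals $1$, so $Z_d(L,1)$ is the number of plane partitions of size $d$.
\end{proof}
The cohomological version of this vanishing was proved for $d=2$ and general $L_a$ in \cite[Appendix A]{CT}.

\end{document}
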